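\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\title[Triangulations versus covers of the $d$-cube]
{Triangulating the $d$-cube takes exponentially more simplices than covering it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sens}{\operatorname{sens}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

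\begin{document}

\begin{abstract}
A cover of the cube $I^d$ is a family of possibly overlapping simplices,
spanned by vertices of $I^d$, whose union is $I^d$. It was not known whether a
cover of a cube can be smaller than all of its triangulations. We show that in
high dimension it can be smaller by an exponential factor. There is a constant
$c>0$ such that, for large $d$, every triangulation of $I^d$ has at least
$(\pi+c)^d\,d!/d^{d/2}$ simplices, even if extra vertices are allowed, whereas
$(\pi+o(1))^d\,d!/d^{d/2}$ simplices suffice for a cover. The best previous
lower bound had $e$ in place of $\pi+c$ and did not allow extra vertices. The
main step is to show that a high-dimensional ball cannot be filled face to face
as economically as the volume of the regular simplex would permit.
\end{abstract}

\maketitle

\section{Introduction}

Simplicial algorithms for fixed points run faster on triangulations of the cube
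$I^d=[0,1]^d$ with few simplices \cite{Todd}, and the question of how few are
needed has been studied since the 1970s.

By a \emph{triangulation} of $I^d$ we mean a decomposition into $d$-simplices
which meet face to face. If we only ask for disjoint interiors we speak of a
\emph{dissection}, and if overlaps are allowed, of a \emph{cover}. The
\emph{size} $|T|$ of any of these is its number of $d$-simplices. We compare
three numbers:
\begin{itemize}
\item $\phi_d$, the smallest size of a triangulation which uses only vertices
of the cube (the \emph{simplexity} of $I^d$);
\item $\phi_d^*$, the smallest size of a triangulation with arbitrary vertices;
\item $\kappa_d$, the smallest size of a cover which uses only vertices of the
cube.
\end{itemize}
Bliss and Su \cite{BlissSu} proved that $\kappa_d\le\phi_d^*\le\phi_d$, with
equalities for $d\le4$. They point out that $\kappa_d<\phi_d$ is not known for
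any $d$. The value of $\phi_d$ has been computed for $d\le 7$
\cite{HughesAnderson}.

Different dimensions are compared through Todd's \emph{efficiency}
$(|T|/d!)^{1/d}$, and one writes $\rho_d=(\phi_d/d!)^{1/d}$. Haiman
\cite{Haiman} showed that $\rho_d$ stays away from $1$, and Orden and Santos
\cite{OrdenSantos} proved that $\lim\rho_d\le0.816$.

The known lower bounds on the efficiency have order $1/\sqrt d$; see
Table~\ref{table}. All of them assign a weight to each simplex and bound the
largest weight. Hadamard's inequality does this with Euclidean volume, Smith
\cite{Smith} with hyperbolic volume, and Glazyrin \cite{Glazyrin} with a volume
weighted according to the position of the barycenter. None of them uses the fact
that simplices meet face to face.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Bound & Valid for & Constant\\
\hline
Hadamard's inequality & covers and dissections & $2$\\
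Smith \cite{Smith} & covers and dissections & $\sqrt6\approx2.449$\\
Glazyrin \cite{Glazyrin} & dissections without extra vertices & $e\approx2.718$\\
Theorem \ref{thm.lower} & triangulations, extra vertices allowed & $>\pi$\\
\hline
\end{tabular}
\end{center}
\caption{Asymptotic lower bounds for $\sqrt d$ times the efficiency.}
\label{table}
\end{table}

In this paper we show that the face-to-face condition has an exponential cost.

\begin{thm}\label{thm.lower}
There is a constant $c>0$ such that, for all large $d$,
\[
\phi_d\ \ge\ \phi_d^*\ \ge\ (\pi+c)^d\,\frac{d!}{d^{d/2}}.
\]
In particular, $\liminf\sqrt d\,\rho_d>\pi$.
\end{thm}

To compare this with covers we need the following upper bound.

\begin{prop}\label{prop.cover}
$\kappa_d\le(\pi+o(1))^d\,d!/d^{d/2}$.
\end{prop}

Together they settle the question left open in \cite{BlissSu}.

\begin{coro}\label{cor.gap}
There is a constant $c'>0$ such that $\phi_d^*\ge(1+c')^d\kappa_d$ for all large
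$d$.
\end{coro}

A lower bound obtained from a measure on the cube is also a lower bound for
$\kappa_d$. So no choice of measure can give the simplexity, or even come within
a subexponential factor of it.

Our constant $c$ is extremely small, and we do not determine the growth of
$\phi_d$. The proof of Theorem~\ref{thm.lower} does not apply to dissections.

The closest precedent we know is due to Francaviglia, Frigerio and Martelli
\cite{FFM}. For each fixed $d\ge4$ they show that triangulations of hyperbolic
$d$-manifolds exceed the volume bound by a factor greater than one. Their reason
is that the dihedral angle of the regular ideal simplex does not divide $2\pi$.
Dihedral angles are of no use to us, since a simplex whose volume is within a
factor $e^{o(d)}$ of the maximum can be very flat in some directions.

Section~\ref{sec.overview} outlines the method.
Sections~\ref{sec.estimate}--\ref{sec.cube} prove Theorem~\ref{thm.lower}.
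Sections~\ref{sec.matrices} and~\ref{sec.cover}, which can be read on their own,
prove Proposition~\ref{prop.cover}.

\section{Overview of the method and results}\label{sec.overview}

Let $B(r)$ be the ball of radius $r$ centered at the origin of $\R^d$. A simplex
in $B(1)$ has volume $O(\sqrt d)/d!$, the largest ones being regular. Hence, up
to a polynomial factor, at least $d!\vol B(r)$ of them are needed to cover
$B(r)$. Our central result is that a simplicial complex needs exponentially
more.

\begin{thm}\label{thm.ball}
Let $R$ be sufficiently large and $d$ sufficiently large in terms of $R$. Let
$K$ be a finite pure $d$-dimensional geometric simplicial complex whose union is
contained in $B(1)$ and contains $B(R/\sqrt d)$. Then
\[
|K|\ \ge\ \exp\!\big(d/\log^{19}R\big)\;d!\,\vol B(R/\sqrt d).
\]
\end{thm}

The argument has four steps.

\begin{enumerate}
\item Suppose we are shown a random part of the vertex set of an unknown
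simplex, and must guess its barycenter. The obvious guess is the barycenter of
what we see. If the simplex is nearly regular and comes from a family of only
exponential size, then there is a better guess (Section~\ref{sec.estimate}). The
reason is that two nearly regular simplices which share most of their vertices
have their remaining vertices in almost the same subspace.

\item We use the better guess to move the barycenters of the large faces of $K$.
This defines a continuous map, close to the identity, under which every simplex
has an image exponentially smaller than the regular simplex. By Brouwer's
theorem the images still cover almost all of the ball (Section~\ref{sec.shrink}).
Continuity is where the face-to-face condition is used.

\item After a projective change of coordinates, a neighborhood of an interior
point of $I^d$ is in the situation of Theorem~\ref{thm.ball}. We average over
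that point with respect to the arcsine measure, whose total mass is $\pi^d$
(Section~\ref{sec.cube}).

\item For the cover we construct simplices of almost the largest possible volume
with any prescribed barycenter, and we cover the cube with translates of
slightly shrunken copies of them (Sections~\ref{sec.matrices}
and~\ref{sec.cover}).
\end{enumerate}

We identify a simplex with its vertex set. Here is our notion of ``nearly
regular''.

\begin{defi}
For a finite set $F\subset\R^d$, let $\bar F$ be its barycenter and
$W_F=\sum_{v\in F}vv^T$. We call $F$ \emph{$\epsilon$-isotropic} if
$\|W_F-\Id\|_{\tr}\le\epsilon d$. The trace norm $\|\cdot\|_{\tr}$ of a
symmetric matrix is the sum of the absolute values of its eigenvalues.
\end{defi}

For a random vector $Z$ we write $\|Z\|=(\E|Z|^2)^{1/2}$. If $F\subset B(1)$ has
$n$ points and $X$ is a uniformly random $i$-subset of $F$, then $\E\bar X=\bar F$
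and
\begin{equation}\label{eq.sample}
\|\bar X-\bar F\|\le s(i,n),\qquad\text{where}\quad
s(i,n)^2:=\frac{n-i}{i(n-1)}.
\end{equation}

In Sections~\ref{sec.estimate}--\ref{sec.cube}, $R$ is large and $d$ is large in
terms of $R$. Constants in $O(\cdot)$ are absolute, those in $O_R(\cdot)$ may
depend on $R$, and $o(\cdot)$ refers to $d\to\infty$. We set
\[
\beta=\frac1{\log^2R},\quad \epsilon=\beta^3,\quad
k=3\Big\lfloor\frac{(1-\beta^7)d}{3}\Big\rfloor,\quad
w=d+1-k,\quad m=\lfloor\beta k\rfloor .
\]
We use two sample sizes, $i_1=k-m$ and $i_2=2k/3$, and write $s_\nu=s(i_\nu,k)$
for $\nu=1,2$. Observe that $s_1\le s_2\le1/\sqrt d$.

\section{Estimating the barycenter of an isotropic set from a part of it}
\label{sec.estimate}

In this section $\cF$ is a family of at most $R^{2d}$ subsets of $B(1)$, each of
which has $k$ points and is $\epsilon$-isotropic.

We denote Shannon entropy by $H$ and mutual information by $I$, with natural
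logarithms. We need the following standard inequality, which we apply as Russo
and Zou do in \cite{RussoZou}. If $U,V$ take finitely many values and $U',V'$
are independent with the same marginal distributions, then for every real
function $\Phi$
\begin{equation}\label{eq.entropy}
\E\,\Phi(U,V)\le I(U;V)+\log\E\,e^{\Phi(U',V')}.
\end{equation}

\begin{lemma}\label{lem.bayes}
Let $F$ be a random element of $\cF$, with any distribution, and let $X_\nu$ be
a uniformly random $i_\nu$-subset of $F$. Then, for at least one $\nu\in\{1,2\}$,
\[
\big\|\bar F-\E[\bar F\mid X_\nu]\big\|^2\le(1-\beta^2)\,s_\nu^2 .
\]
\end{lemma}

\begin{proof}
We assume that the inequality fails for $\nu=1$ and prove it for $\nu=2$.

Order $F$ uniformly at random as $v_1,\dots,v_k$. Let $\tau$ consist of the
first $k-2m$ points, $S_1$ of the next $m$, and $S_2$ of the last $m$. Put
$S=S_1\cup S_2$. Draw a second set $S'$ from the conditional distribution of $S$
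given $\tau$, independently of everything else given $\tau$. Then
$F'=\tau\cup S'$ is also in $\cF$. Consider the linear subspace
\[
A=\spn(S_1\cup S'),\qquad \dim A\le3m .
\]

\smallskip\noindent
\emph{Step 1: $\bar F$ is close to $A$.}
Let $P$ be the orthogonal projection with kernel $\spn S'$. Since $F$ and $F'$
are $\epsilon$-isotropic,
\[
\sum_{v\in S}|Pv|^2=\tr\big(P(W_F-W_{F'})\big)\le2\epsilon d .
\]
Given $\tau$, $S$ and $S'$, the partition $S=S_1\cup S_2$ is uniform. We can
generate it by splitting $S$ at random into pairs $\{a_l,b_l\}$ and tossing a
coin for each pair. Then $\bar S_1-\bar S_2=\frac1m\sum_l\pm(a_l-b_l)$ with
independent signs, so that
\begin{equation}\label{eq.halves}
\|P(\bar S_1-\bar S_2)\|^2\le4\epsilon d/m^2 .
\end{equation}

The set $X=\tau\cup S_1$ is a uniformly random $i_1$-subset of $F$. By
Pythagoras' theorem, \eqref{eq.sample} and our assumption,
\[
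\|\E[\bar F\mid X]-\bar X\|^2
=\|\bar F-\bar X\|^2-\|\bar F-\E[\bar F\mid X]\|^2\le\beta^2s_1^2 .
\]
The triple $\mathcal G=(\tau,S_1,S')$ determines $X$, and is independent of $F$
given $X$. As $\bar F-\bar X=\frac mk(\bar S_2-\bar X)$, we get
\begin{equation}\label{eq.drift}
\|\E[\bar S_2\mid\mathcal G]-\bar X\|\le\beta s_1k/m .
\end{equation}
Now $\dist(\bar X,A)\le|P(\bar X-\bar S_1)|$, and
\[
P(\bar X-\bar S_1)=P\big(\bar X-\E[\bar S_2\mid\mathcal G]\big)
+\E\big[P(\bar S_2-\bar S_1)\mid\mathcal G\big].
\]
Hence \eqref{eq.sample}, \eqref{eq.halves} and \eqref{eq.drift} give
\begin{equation}\label{eq.close}
\|\dist(\bar F,A)\|\le s_1+\frac{\beta s_1k}{m}+\frac{2\sqrt{\epsilon d}}m
=O\big(\sqrt{\beta/k}\big).
\end{equation}

\smallskip\noindent
\emph{Step 2: $A$ has small entropy, once a third of $F$ is known.}
Let $j=k/3$ and $Y_1=\{v_1,\dots,v_j\}\subset\tau$. By exchangeability, the
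numbers $h_i=H(v_{i+1}\mid v_1,\dots,v_i)$ do not increase with $i$. Therefore
\[
jh_j\le H(v_1,\dots,v_j)\le\log|\cF|+j\log k,
\]
and $h_j\le\log k+7\log R$. The entropy of the ordered points of $S_1$, given
$Y_1$, is at most $mh_j$. Their order is uniform, so
\[
H(S_1\mid Y_1)\le mh_j-\log m!\le m\big(7\log R+\log(ek/m)\big).
\]
The same holds for $S_2$, and $(Y_1,S')$ is distributed as $(Y_1,S)$. Thus
\begin{equation}\label{eq.cheap}
H(A\mid Y_1)\le3m\big(7\log R+\log(ek/m)\big)=O(k/\log R).
\end{equation}

\smallskip\noindent
\emph{Step 3: a second third of $F$ locates $\bar F$.}
From now on we keep only the triple $(F,Y_1,A)$. With fresh randomness, split
$F\setminus Y_1$ into pairs $\{a_l,b_l\}$, and use independent fair signs
$\eta=(\eta_l)$ to put one point of each pair in a set $Y_2$. Then $Y_1\cup Y_2$
is a uniformly random $i_2$-subset of $F$, and we take it as $X_2$. Let
\[
Z=\tfrac13\bar Y_1+\tfrac23\bar Y_2,\qquad
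N=Z-\bar F=\frac1k\sum_l\eta_l(a_l-b_l).
\]
We have $\|N\|^2\le2/k$.

Draw $(G,A')$ from the conditional distribution of $(F,A)$ given $(Y_1,Y_2)$,
independently of everything else given $(Y_1,Y_2)$. The vector $D=\bar G-\bar F$
satisfies
\[
\|D\|^2=2\,\big\|\bar F-\E[\bar F\mid X_2]\big\|^2 .
\]
In the identity $|D|^2=\langle D,Z-\bar F\rangle+\langle-D,Z-\bar G\rangle$, the
two terms have the same expectation, by the symmetry between $F$ and $G$. So
$\|D\|^2=2\,\E\langle D,N\rangle$. Let $P_U$ be the orthogonal projection onto
$U=A'+\R\bar F$. Since $\dist(D,U)\le\dist(\bar G,A')$, inequality
\eqref{eq.close} yields
\begin{equation}\label{eq.D}
\|D\|^2\le2\,\|D\|\,\|P_UN\|+O(\sqrt\beta/k).
\end{equation}

It remains to bound $\|P_UN\|$. Let $\Pi$ project onto the eigenspaces of $W_F$
with eigenvalue greater than $2$. Isotropy gives $\tr(\Pi W_F)\le2\epsilon d$.
Since $\sum_l(a_l-b_l)(a_l-b_l)^T\preceq2W_F$, we get
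$\|\Pi N\|^2\le4\epsilon d/k^2$.

Put $N_0=k(\Id-\Pi)N$, and condition on $F$, $Y_1$ and the pairing. The same
matrix inequality and $\cosh x\le e^{x^2/2}$ give
$\E\,e^{\langle y,N_0\rangle}\le e^{2|y|^2}$ for every $y\in\R^d$. Take
$y=\gamma/\sqrt8$, with $\gamma$ a standard Gaussian vector in a fixed subspace
$L$, and average over $\gamma$. This gives
\[
\E\exp\big(|P_LN_0|^2/16\big)\le\E\,e^{|\gamma|^2/4}=2^{(\dim L)/2}.
\]
Under our conditioning, $U$ is a function of $A'$ and $N_0$ is a function of
$\eta$. We apply \eqref{eq.entropy} to the pair $(A',\eta)$, and then average
over the conditioning. The averaged mutual information is at most
$H(A'\mid Y_1)=H(A\mid Y_1)$. So, by \eqref{eq.cheap},
\[
\|P_UN_0\|^2\le16\,H(A\mid Y_1)+8(3m+1)=O(k/\log R).
\]
Hence $\|P_UN\|^2=O(1/(k\log R))$, and \eqref{eq.D} gives
$\|D\|^2=O(1/(k\log R))$. Since $s_2^2=1/(2k-2)$, the inequality of the lemma
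holds for $\nu=2$.
\end{proof}

We now choose the estimates so that they are bounded and work for every member
of $\cF$.

\begin{coro}\label{cor.minimax}
For $\nu=1,2$ there is a function $\xi_\nu$ from $i_\nu$-subsets of $B(1)$ to
$\R^d$, with $|\xi_\nu|\le15s_\nu/\beta$, such that for every $F\in\cF$
\[
\frac12\sum_{\nu=1}^2\frac{\|\bar X_\nu+\xi_\nu(X_\nu)-\bar F\|^2}{s_\nu^2}
\le1-\frac{\beta^2}4 .
\]
Here $X_\nu$ is a uniformly random $i_\nu$-subset of $F$.
\end{coro}

\begin{proof}
Only finitely many values of the $\xi_\nu$ matter, and we set the others to
zero. The left-hand side is a convex function on a compact convex set of pairs
$(\xi_1,\xi_2)$. By the minimax theorem, it suffices to achieve the bound on
average for each distribution on $\cF$.

Given a distribution, take $\nu$ as in Lemma~\ref{lem.bayes} and let
$g=\E[\bar F\mid X_\nu]-\bar X_\nu$. The vector $i_\nu(\bar F-\bar X_\nu)$ is a
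sum of $k-i_\nu$ of the vectors $v-\bar F$, sampled without replacement. These
have mean zero and length at most $2$. Sampling with replacement can only
increase the mean of a convex function of the sum \cite[Theorem~4]{Hoeffding}
(the proof there is valid for vectors). Hence
\[
\E|g|^4\le\E|\bar F-\bar X_\nu|^4\le48(k-i_\nu)^2/i_\nu^4\le108\,s_\nu^4 .
\]
Let $\xi_\nu=g$ when $|g|\le15s_\nu/\beta$, and $\xi_\nu=0$ otherwise. Then
$\|g-\xi_\nu\|^2\le\beta^2s_\nu^2/2$. By Pythagoras' theorem, the $\nu$-th term
of the sum is at most $1-\beta^2/2$ on average. Set the other function to zero.
Its term is at most $1$, by \eqref{eq.sample}.
\end{proof}

\section{A piecewise linear map with small images of simplices}\label{sec.shrink}

Let $K$ be as in Theorem~\ref{thm.ball}, and let $r=R/\sqrt d$. We may assume
that $|K|\le e^d\,d!\vol B(r)$, which is $(O(R))^d$. Then $K$ has at most
$R^{2d}$ faces. Let $\cF$ be the family of its $\epsilon$-isotropic faces with
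$k$ vertices, and take $\xi_1,\xi_2$ from Corollary~\ref{cor.minimax}. If $\cF$
is empty, take both to be zero.

We assign a point $z(F)$ to each face $F$ of $K$. If $|F|\le k$, then
$z(F)=\bar F$. If $|F|>k$, then
\[
z(F)=\tfrac12\big(z_1(F)+z_2(F)\big),\qquad
z_\nu(F)=\E f_\nu(X_\nu),\qquad f_\nu(X)=\bar X+\xi_\nu(X),
\]
where $X_\nu$ is a uniformly random $i_\nu$-subset of $F$. In all cases
\begin{equation}\label{eq.move}
|z(F)-\bar F|\le r':=\frac{15}{\beta\sqrt d}.
\end{equation}
For a face with $n\ge k+2$ vertices we define the \emph{sensitivity}
\[
\sens(F)=\frac{n-1}{n}\sum_{v\in F}|z(F)-z(F\setminus v)| .
\]
With ordinary barycenters in place of $z$, the sensitivity of a regular simplex
inscribed in $B(1)$ would be about $1$.

\begin{lemma}\label{lem.sens}
We always have $\sens(F)\le16/\beta$. If all $k$-subsets of $F$ are in $\cF$,
then $\sens(F)\le1-\beta^2/16$.
\end{lemma}

\begin{proof}
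Fix $\nu$, and write $i=i_\nu$, $X=X_\nu$ and $f=f_\nu$. Let $\chi_v$ be the
indicator of $v\notin X$ minus its mean. Then
\[
z_\nu(F\setminus v)-z_\nu(F)=\frac n{n-i}\,\E\big[\chi_v\,(f(X)-\bar F)\big].
\]
The covariance matrix of the $\chi_v$ has largest eigenvalue
$\frac{i(n-i)}{n(n-1)}$. Bessel's inequality, applied to each coordinate, gives
\[
\frac{(n-1)^2}{n}\sum_{v\in F}|z_\nu(F\setminus v)-z_\nu(F)|^2
\le\frac{\|f(X)-\bar F\|^2}{s(i,n)^2}.
\]
Therefore
\[
\sens(F)\le\frac12\sum_{\nu=1}^2\frac{\|f_\nu(X_\nu)-\bar F\|}{s(i_\nu,n)}.
\]
Since $s(i_\nu,n)\ge s_\nu$, this is at most $1+15/\beta$.

For the second bound, choose $X_\nu$ inside a uniformly random $k$-subset $F_0$
of $F$. We have $\|\bar F_0-\bar F\|\le s(k,n)\le s_\nu\sqrt{w/m}$, and
$w/m=O(\beta^6)$. Corollary~\ref{cor.minimax}, applied to each $F_0$, gives
\[
\sens(F)\le\sqrt{1-\beta^2/4}+O(\beta^3)\le1-\beta^2/16. \qedhere
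\]
\end{proof}

Faces which are not isotropic are small to begin with. For a face $F$ with $k$
vertices, let $V(F)$ be $(k-1)!$ times its $(k-1)$-dimensional volume.

\begin{lemma}\label{lem.hadamard}
We always have $V(F)\le\sqrt{ek}$. If $F$ is not $\epsilon/2$-isotropic, then
$V(F)\le\sqrt{ek}\,\exp(-\epsilon^2d/128)$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $W_F$. Their sum is at
most $k$. The number $V(F)^2/k$ is the product of the $k-1$ largest eigenvalues
of $\sum_{v\in F}(v-\bar F)(v-\bar F)^T\preceq W_F$. Put
$t=\sum_{l<k}(\sqrt{\lambda_l}-1)^2$. From
$\log\lambda\le\lambda-1-(\sqrt\lambda-1)^2$ we get $V(F)^2\le k\,e^{1-t}$.

For $l\ge k$ we have $\lambda_l\le1$. So, by the Cauchy--Schwarz inequality,
$\|W_F-\Id\|_{\tr}\le2\sqrt{td}+w$. As $w\le\epsilon d/4$, a set which is not
$\epsilon/2$-isotropic has $t\ge\epsilon^2d/64$.
\end{proof}

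\begin{proof}[Proof of Theorem \ref{thm.ball}]
Let $\psi$ be the map which sends each barycenter $\bar F$ to $z(F)$ and is
affine on every simplex of the barycentric subdivision of $K$. It is continuous,
and $|\psi(x)-x|\le r'$ by \eqref{eq.move}. For $y\in B(r-r')$, the map
$x\mapsto y+x-\psi(x)$ sends $B(r)$ to itself. By Brouwer's theorem it has a
fixed point, and $\psi$ sends this point to $y$. Hence
\begin{equation}\label{eq.brouwer}
\vol B(r-r')\le\sum_{\sigma}\vol\psi(\sigma),
\end{equation}
where $\sigma$ runs over the $d$-simplices of $K$.

Fix $\sigma$, and let $F_1\subset\dots\subset F_{d+1}=\sigma$ be a uniformly
random flag of faces, with $|F_n|=n$. Put $u_n=(n-1)\big(z(F_n)-z(F_{n-1})\big)$.
Adding up the volumes of the images of the $(d+1)!$ pieces of $\sigma$, we get
\[
\vol\psi(\sigma)\le\frac{d+1}{d!}\,\E\,|\det(u_2,\dots,u_{d+1})| .
\]
For $n\le k$ we have $u_n=\frac{n-1}n(v_n-\bar F_{n-1})$, where $v_n$ is the new
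vertex of $F_n$. So $u_2,\dots,u_k$ span a parallelepiped of volume $V(F_k)/k$.
Also $|u_{k+1}|\le3k$. Thus
\[
\vol\psi(\sigma)\le\frac{3(d+1)}{d!}\,
\E\Big[V(F_k)\prod_{n=k+2}^{d+1}|u_n|\Big].
\]
The product has $w-1\ge\beta^7d$ factors. Given $F_n,\dots,F_{d+1}$, the
conditional expectation of $|u_n|$ is $\sens(F_n)$. So the expectation of the
product is at most the $(w-1)$-st power of the largest sensitivity of a face of
$\sigma$.

Any two $k$-subsets $F,F'$ of $\sigma$ have
$\|W_F-W_{F'}\|_{\tr}\le2w\le\epsilon d/2$. Therefore either all of them are in
$\cF$, or none is $\epsilon/2$-isotropic. By Lemmas~\ref{lem.sens}
and~\ref{lem.hadamard}, in these two cases the expectation above is at most
\[
\sqrt{ek}\,(1-\beta^2/16)^{w-1}\qquad\text{and}\qquad
\sqrt{ek}\,e^{-\beta^6d/128}\,(16/\beta)^{w-1},
\]
respectively. Both are at most $\sqrt{ek}\,e^{-\beta^9d/16}$. Now
\eqref{eq.brouwer} gives
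\[
|K|\ge e^{\beta^9d/16-o(d)}\Big(1-\frac{15}{\beta R}\Big)^d\,d!\,\vol B(r).
\]
Since $\beta^9=1/\log^{18}R$, the theorem follows.
\end{proof}

\section{A lower bound for triangulations of $I^d$}\label{sec.cube}

Let $T$ be a triangulation of $I^d$, with arbitrary vertices. Let
$Q=[1/R,1-1/R]^d$, and let $\omega$ be the measure with density
$\prod_i(p_i(1-p_i))^{-1/2}$. Then $\omega(Q)=(\pi-O(R^{-1/2}))^d$. The same
weights appear in Glazyrin's determinant bound \cite{Glazyrin}.

To each $p\in Q$ we attach the coordinates
\[
y_i=y_i(x)=\frac{x_i-p_i}{\sqrt{p_i(1-p_i)}}
\]
and the ellipsoid $E_p=\{x:|y(x)|\le R+1\}$. Let $N(p)$ be the number of
$d$-simplices of $T$ which meet $E_p$. Expanding $(x_i-p_i)^2$ gives
\begin{equation}\label{eq.sphere}
|y|^2=d+\langle a,y\rangle+\sum_{i=1}^d\frac{x_i(x_i-1)}{p_i(1-p_i)},
\qquad a_i=\frac{1-2p_i}{\sqrt{p_i(1-p_i)}}.
\end{equation}
Here $|a|^2\le2Rd$, and the terms of the sum are nonpositive on $I^d$. So in
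these coordinates the cube lies in a ball. In the spirit of \cite{Smith}, we
move $p$ to the center by a projective map.

\begin{lemma}\label{lem.local}
Uniformly in $p\in Q$,
\[
N(p)\ge\exp\big(d/\log^{19}R-o(d)\big)\,d!\,\vol B(R/\sqrt d).
\]
\end{lemma}

\begin{proof}
The ellipsoid $E_p$ may stick out of the cube. We therefore extend $T$ to a
triangulation of $\R^d$ by repeated reflection in the facets of $I^d$. Let $K$
be the complex formed by the $d$-simplices of this triangulation which meet
$E_p$.

A point of $E_p$ has all its coordinates $O_R(1)$, and only $O_R(1)$ of them lie
outside $(0,1)$. So the unit cubes which meet $E_p$ are translates of $I^d$ by
integer vectors with $O_R(1)$ nonzero entries, each of size $O_R(1)$. There are
$d^{O_R(1)}$ such cubes. The folding map $\R^d\to I^d$ fixes $p$ and is
$1$-Lipschitz in each coordinate, so it sends $E_p$ into itself. Hence
$|K|\le d^{O_R(1)}N(p)$.

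By \eqref{eq.sphere}, on these cubes $|y|^2\le d'+\langle a,y\rangle$ for some
$d'=d+O_R(1)$. With $t=\langle a,y\rangle/(2d')$, this implies $t\ge-1/2$ and
$|y|^2\le d'(1+t)^2$. So the projective map
\[
y\longmapsto u=\frac{y}{\sqrt{d'}\,(1+t)}
\]
sends $K$ to a geometric simplicial complex in $B(1)$. Its inverse is
$y=\sqrt{d'}\,u/\big(1-\langle a,u\rangle/(2\sqrt{d'})\big)$, which gives
$|y|\le R+o(1)$ when $|u|\le R/\sqrt d$. Thus the image of $K$ covers
$B(R/\sqrt d)$, and Theorem~\ref{thm.ball} applies.
\end{proof}

\begin{lemma}\label{lem.maurey}
For every $d$-simplex $\sigma\subset I^d$,
\[
\omega\{p\in Q:\sigma\cap E_p\ne\emptyset\}\le e^{O(R^{-1/2})d}\,\vol B(R).
\]
\end{lemma}

\begin{proof}
We use Maurey's sampling argument \cite{Pisier}. Suppose that
$x=\sum\lambda_vv$ is a point of $\sigma\cap E_p$. By \eqref{eq.sphere},
\[
\sum\lambda_v|y(v)-y(x)|^2\le\sum\lambda_v|y(v)|^2
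\le d+\langle a,y(x)\rangle\le2d .
\]
Draw $n=\lceil d/R\rceil$ vertices independently with probabilities $\lambda_v$.
For some outcome their average $x'$ has $|y(x')-y(x)|^2\le2R$. Then
$|y(x')|\le R':=R+1+\sqrt{2R}$.

There are at most $\binom{d+n}{n}=e^{O(R^{-1}\log R)d}$ such averages $x'$. For
each of them, the $\omega$-measure of the set of $p\in Q$ with $|y(x')|\le R'$
is at most
\[
e^{d/2}\prod_{i=1}^d\int_{1/R}^{1-1/R}
\exp\Big(-\frac{d\,(x_i'-t)^2}{2R'^2\,t(1-t)}\Big)\frac{dt}{\sqrt{t(1-t)}} .
\]
In each integral the range $|t-x_i'|>d^{-1/3}$ contributes $o(d^{-1/2})$. On the
rest, $t(1-t)$ is constant up to a factor $1+o(1)$. So each integral is at most
$(1+o(1))R'\sqrt{2\pi/d}$, uniformly in $x_i'$. The whole expression is then at
most $e^{o(d)}\vol B(R')$, and $R'/R=1+O(R^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
We bound $\int_QN\,d\omega$ from below by Lemma~\ref{lem.local}, and from above
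by adding Lemma~\ref{lem.maurey} over the simplices of $T$. This gives
\[
|T|\ge\pi^d\,\frac{d!}{d^{d/2}}\,
\exp\Big(d\Big(\frac1{\log^{19}R}-O(R^{-1/2})-o(1)\Big)\Big).
\]
It suffices to fix $R$ large enough.
\end{proof}

\section{Large simplices with a prescribed barycenter}\label{sec.matrices}

By Hadamard's inequality, a simplex in $I^d$ with barycenter $p$ has volume at
most $e^{o(d)}\prod_i\sqrt{d\,p_i(1-p_i)}\,/\,d!$. For $p=(\frac12,\dots,\frac12)$
this is attained with Hadamard matrices. We need to come close to it for other
points $p$.

\begin{prop}\label{prop.simplex}
Let $\cP\subset(0,1)$ be a finite set of rational numbers and let $\delta>0$.
For large $d$ and every $p\in\cP^d$, there is a simplex $\sigma$ spanned by
vertices of $I^d$ such that $|\bar\sigma-p|_\infty\le\delta$ and
\[
d!\vol\sigma\ge e^{-\delta d}\prod_{i=1}^d\sqrt{d\,p_i(1-p_i)} .
\]
\end{prop}

We first equalize the Fourier coefficients of a suitable function by means of
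quadratic phases, and then pack copies of its spectrum by means of a hypergraph
matching. This plan is not ours: we recall it from the recent construction of
flat Littlewood polynomials \cite{OpenAI}. The bilinear phases and the block
matrix go back to McFarland's difference sets \cite{McFarland}.

For $f:\F_2^n\to[0,1]$, let $S(f)$ be the set of $t\neq0$ whose Fourier
coefficient $\hat f(t)=\E_b\,f(b)(-1)^{\langle t,b\rangle}$ is not zero. We call
$f$ \emph{flat} if $|\hat f|$ is constant on $S(f)$.

\begin{lemma}\label{lem.flat}
Let $p\in(0,1)$ be rational and $0<\eta<1$. For every sufficiently large real
number $s$ there is a flat function $f$ with mean $p$, with
$\Var f\ge(1-\eta)p(1-p)$, and with $(1-\eta)s\le|S(f)|\le s$.
\end{lemma}

\begin{proof}
Let $q$ be a multiple of the denominator of $p$. Run a random walk from $p$ with
steps $\pm1/q$. Stop it when it reaches $0$ or $1$, or else at a time so large
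that its endpoint has variance at least $(1-\eta/2)p(1-p)$. Write the walk as a
binary decision tree in which each inner node $u$ reads its own bit $b_u$, and
let $n$ be the number of bits. The endpoint is
\[
f_0(b)=p+\frac1q\sum_u\mathbf 1[\text{the walk reaches }u]\,(-1)^{b_u}.
\]
A node at depth $h$ contributes $2^h$ characters, with coefficients
$\pm2^{-h}/q$. Different nodes contribute different characters. So for
$t\in S(f_0)$ we have $|\hat f_0(t)|=2^{-h(t)}/q$, with $h(t)\ge0$ an integer.

For each $t\in S(f_0)$ take a field $E_t$ with $2^{n+h(t)}$ elements and an
$\F_2$-linear map $\pi_t:\F_2^n\to E_t$ with kernel $\{0,t\}$. Take one more
field $E_*$ of characteristic two, with at least $2^n$ elements, and an
injective linear map $\pi_*:\F_2^n\to E_*$. For each index
$\iota\in S(f_0)\cup\{*\}$ introduce variables $x_\iota,y_\iota\in E_\iota$.
Define $L(x,y)\in\F_2^n$ by
\[
\langle t,L(x,y)\rangle=\sum_\iota\Tr\big(\pi_\iota(t)\,x_\iota y_\iota\big)
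\qquad\text{for all }t\in\F_2^n,
\]
where $\Tr$ is the trace to $\F_2$. Put $f(b,x,y)=f_0(b+L(x,y))$. The values of
$f$ and $f_0$ have the same distribution.

A character $t\in S(f_0)$ becomes
$(-1)^{\langle t,b\rangle}\prod_\iota(-1)^{\Tr(\pi_\iota(t)x_\iota y_\iota)}$.
The factor with $\iota=t$ equals $1$. Every other factor comes from a
nondegenerate bilinear form, so all its Fourier coefficients have absolute value
$1/|E_\iota|$. Different $t$ give disjoint sets of frequencies. Hence on $S(f)$
\[
|\hat f|=\frac{2^{-h(t)}}{q}\cdot\frac{|E_t|}{\prod_\iota|E_\iota|}
=\frac{2^{-l}}q ,
\]
with an integer $l$ which does not depend on $t$. So $f$ is flat, and
$|S(f)|=q^24^l\Var f$.

By the choice of $E_*$, we can make $l$ any large integer. Let $q$ range over
the multiples of the denominator in $[q_0,2q_0]$, with $q_0$ a large such
multiple. Then the numbers $q^24^lp(1-p)$ meet $[(1-\eta/2)s,s]$ for every large
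$s$.
\end{proof}

\begin{lemma}\label{lem.pack}
Let $S\subset\F_2^n\setminus\{0\}$ be nonempty and $\eta>0$. For large $M$ there
are at least $(1-\eta)2^M/|S|$ injective linear maps $\F_2^n\to\F_2^M$ under
which $S$ has pairwise disjoint images.
\end{lemma}

\begin{proof}
We may assume $|S|\ge2$. We use the theorem of Frankl, R\"odl and Pippenger
\cite{PippengerSpencer}. It says that for $r\ge2$ and $\eta>0$ there is
$\gamma>0$ with the following property: if an $r$-uniform hypergraph is regular
of degree $D>0$, and any two vertices lie in at most $\gamma D$ common edges,
then it has a matching which covers all but a fraction $\eta$ of the vertices.

Take as vertices the points of $\F_2^M\setminus\{0\}$, and as edges the images
of $S$ under injective linear maps. The group $GL_M(\F_2)$ is transitive on
pairs of distinct vertices. So the hypergraph is regular, say of degree $D$, and
any two vertices lie in $D(|S|-1)/(2^M-2)$ edges.
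\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.simplex}]
Let $\eta$ be small in terms of $\delta$ and $|\cP|$. Put $\eta'=5\eta|\cP|$ and
$J=\lceil1/\eta\rceil$. Suppose that each $\mu\in\cP$ occurs $d_\mu$ times among
the $p_i$. Choose a list of $J$ elements of $\cP$ in which each $\mu$ occurs at
least $(1-\eta')Jd_\mu/d+4\eta J$ times. There are finitely many such lists.

For a large number $s$ and a large integer $M$ put
\[
n=J\Big\lfloor\frac{(1-2\eta)2^M}{Js}\Big\rfloor,\qquad N=n2^M .
\]
We let $s$ range over a fixed and sufficiently dense finite subset of an
interval $[s_0,4s_0]$. Then for every large $d$ we can choose $s$ and $M$ with
$(1+2\eta')d\le N\le(1+3\eta')d$. For $\mu\in\cP$ let $f_\mu:G_\mu\to[0,1]$ be
the function of mean $\mu$ given by Lemma~\ref{lem.flat}, and let
$S_\mu=S(f_\mu)$. Let $\mu(1),\dots,\mu(n)$ be our list repeated $n/J$ times.

Lemma~\ref{lem.pack}, applied to $S_\mu$, gives injective linear maps
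$\alpha_{\mu,1},\dots,\alpha_{\mu,n}:G_\mu\to\F_2^M$ under which $S_\mu$ has
disjoint images. Apply it also to the disjoint union of
$S_{\mu(1)},\dots,S_{\mu(J)}$ inside $G_{\mu(1)}\oplus\dots\oplus G_{\mu(J)}$.
This gives injective linear maps $\gamma_i:G_{\mu(i)}\to\F_2^M$, for $i\le n$,
such that the sets $\gamma_i(S_{\mu(i)})$ are disjoint.

Consider the $N\times N$ matrix with rows $(i,x)$ and columns $(j,y)$, where
$i,j\le n$ and $x,y\in\F_2^M$, and with entries
\[
f_{\mu(i)}\big(\alpha_{\mu(i),j}^Tx+\gamma_i^Ty\big)\in[0,1].
\]
Row $(i,x)$ has mean $\mu(i)$. After subtracting the row means, the matrix is
\[
\sum_{i,j}\ \sum_{t\in S_{\mu(i)}}2^M\hat f_{\mu(i)}(t)\,u_{ijt}\,v_{ijt}^T .
\]
Here $u_{ijt}$ is the normalized character $\alpha_{\mu(i),j}t$ on the $i$-th
block of rows, and $v_{ijt}$ is the normalized character $\gamma_it$ on the
$j$-th block of columns. By the disjointness of the images, both systems are
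orthonormal. So the Gram matrix of the centered rows is $\Theta\Pi\Theta$, where
$\Pi=\sum u_{ijt}u_{ijt}^T$ is an orthogonal projection and $\Theta$ is
diagonal. The rank of $\Pi$ is $r\ge(1-\eta)n^2s\ge(1-4\eta)N$. In a row of mean
$\mu$, the entry of $\Theta^2$ is
\[
4^M\Var f_\mu/|S_\mu|\ge(1-\eta)N\mu(1-\mu).
\]

The principal $r\times r$ minors of $\Pi$ add up to $1$, so one of them is at
least $\binom Nr^{-1}$. Its own principal minors are no smaller, since
$0\preceq\Pi\preceq\Id$. It omits at most $4\eta N$ rows, so it contains at
least $(1-\eta')Nd_\mu/d\ge d_\mu$ rows of each mean $\mu$. We can therefore
select $d$ rows, with means $p_1,\dots,p_d$, whose centered Gram determinant is
at least $\binom Nr^{-1}(1-\eta)^d\prod_id\,p_i(1-p_i)$.

Append a row of ones to the selected rows. This multiplies that determinant by
$N$. By the Cauchy--Binet formula, some $d+1$ columns form a square matrix whose
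squared determinant is at least
\[
\binom N{d+1}^{-1}\binom Nr^{-1}(1-\eta)^d\prod_id\,p_i(1-p_i)
\ \ge\ e^{-2\delta d}\prod_id\,p_i(1-p_i).
\]
Deleting the other columns changes the row means by $O(\eta')$. Finally, a
vector with entries in $[0,1]$ is a convex combination of $0/1$ vectors whose
sums differ from its sum by less than $1$. As $|\det|$ is convex in each row, we
can replace the rows one at a time by such $0/1$ vectors without decreasing it.
The columns, without the appended ones, are the vertices of $\sigma$.
\end{proof}

\section{A cover of $I^d$}\label{sec.cover}

For $X\subset I^d$, let $\cov(X)$ be the smallest number of simplices spanned by
vertices of $I^d$ whose union contains $X$. By Carath\'eodory's theorem, if $X$
lies in the convex hull of $d+1+n$ vertices of $I^d$, then
\begin{equation}\label{eq.cara}
\cov(X)\le\binom{d+1+n}{n}.
\end{equation}
We first cover a cube which stays away from the boundary.

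\begin{lemma}\label{lem.inner}
For $0<a<b<1$,
\[
\cov\big([a,b]^d\big)\le
\Big(\int_a^b\frac{dt}{\sqrt{t(1-t)}}+o(1)\Big)^d\,\frac{d!}{d^{d/2}} .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $a$ and $b$. Let $\theta>0$ be small.
Divide $[a,b]$ into intervals of equal length $\ell\le\theta^2$, and let $\cP$
contain one rational point of each. Let $0<\delta\le\ell$. Consider one of the
resulting boxes $X$, with its point $p\in\cP^d$. Let $\sigma$ be the simplex of
Proposition~\ref{prop.simplex}, and $c$ its barycenter.

We claim that $\sigma$ contains a ball of radius $e^{-O(\delta)d}$ around $c$.
Divide the $i$-th coordinate by $\sqrt{p_i(1-p_i)}$. Then the matrix
$\frac1{d+1}\sum_{v\in\sigma}(v-c)(v-c)^T$ has trace at most $(1+O(\delta))d$
and determinant at least $e^{-O(\delta)d}$. By the inequality of arithmetic and
geometric means, its smallest eigenvalue is at least $e^{-O(\delta)d}$. For each
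unit vector $u$ the numbers $\langle v-c,u\rangle$ add up to zero, so the
largest of them is at least $e^{-O(\delta)d}$. This proves the claim.

Let $\sigma'=(1-2\theta)\sigma+2\theta c$, and let $Y$ be the set of
$x\in\sigma'$ with $|x-c|_\infty\le\delta\ell$. Each coordinate of a uniformly
random point of $\sigma$ has a beta distribution whose parameters add up to
$d+1$, and so deviates from its mean by a constant with exponentially small
probability. Hence $\vol Y\ge\frac12\vol\sigma'$ for large $d$. By a theorem of
Rogers and Zong \cite{RogersZong}, a convex body $X$ can be covered by
$O(d\log d)\vol(X-Y)/\vol Y$ translates of a convex body $Y$. In our case this
number is at most
\begin{equation}\label{eq.translates}
e^{O(\delta+\theta)d}\;\frac{d!}{d^{d/2}}\;
\prod_{i=1}^d\frac{\ell}{\sqrt{p_i(1-p_i)}} .
\end{equation}

A translate $Y+u$ which meets $X$ has $|u|_\infty\le3\ell$. So the point
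$q=c+u/\theta$ lies in $I^d$. Truncate the binary expansions of its coordinates
after $n$ digits. The result $q'=\sum_{l=1}^n2^{-l}w_l$ is a convex combination
of the origin and $n$ vertices $w_l$ of $I^d$. By the claim, we can choose
$n=O(\delta)d$ so that $c+q-q'\in\sigma$. Then
\[
Y+u\subset\sigma'+u=(1-2\theta)\sigma+\theta(c+q-q')+\theta q'
\]
lies in the convex hull of $d+n+2$ vertices of $I^d$. By \eqref{eq.cara},
$\cov(Y+u)\le e^{O(\delta\log(1/\delta))d}$.

We multiply this by \eqref{eq.translates} and add over all boxes. The sum of the
products in \eqref{eq.translates} is the $d$-th power of a Riemann sum for the
integral in the statement. Let $d\to\infty$, then $\delta\to0$, and then
$\theta\to0$.
\end{proof}

Coordinates close to $0$ or $1$ are handled by covers of smaller cubes.

\begin{proof}[Proof of Proposition \ref{prop.cover}]
By symmetry, $\kappa_d\le2^d\cov([0,\frac12]^d)$. Fix an integer $g\ge4$ and put
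$b=g/(2g-2)$. By Lemma~\ref{lem.inner} and Stirling's formula, there are numbers
$C_g$ and $\alpha_g$, with $\alpha_g\to\pi/(2e)$ as $g\to\infty$, such that
\[
\cov\big([g^{-2},b]^n\big)\le C_g(\alpha_g\sqrt n)^n
\qquad\text{for all }n\ge0 .
\]

For each $J\subset\{1,\dots,d\}$ fix a partition into $g$ parts $J_1,\dots,J_g$,
each with at most $\lceil|J|/g\rceil$ elements. Given $x\in[0,\frac12]^d$, take
$J=\{i:x_i<g^{-2}\}$. Then $x$ is a convex combination
\[
x=\Big(1-\frac1g\Big)x^0+\sum_{l=1}^g\frac1{g^2}\,x^l .
\]
Here $x^0$ vanishes on $J$ and has its other coordinates in $[g^{-2},b]$, while
$x^l$ vanishes outside $J_l$ and has its coordinates in $[0,1]$. Choose an
optimal cover for each of these $g+1$ sets of possible points. Then $x$ lies in
the convex hull of $g+1$ simplices, one from each cover. They have at most
$d+1+g$ vertices in total, so \eqref{eq.cara} applies.

Let $d$ be large in terms of $g$, and suppose that $\kappa_n\le(L\sqrt n)^n$ for
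all $n<d$. Then $\prod_l\kappa_{|J_l|}\le(2L\sqrt{d/g})^{|J|}$. Adding over $J$,
we get
\begin{equation}\label{eq.recursion}
\kappa_d\le C_g(2d)^g\,d^{d/2}\Big(2\alpha_g+\frac{4L}{\sqrt g}\Big)^d .
\end{equation}

Take first $g=64$ and $L\ge8\alpha_{64}$. The right-hand side is then at most
$(L\sqrt d)^d$ for all $d$ beyond a bound which does not depend on $L$. So, if
$L$ is large enough, induction gives $\kappa_d\le(L\sqrt d)^d$ for every $d$.
With this $L$, inequality \eqref{eq.recursion} holds for every $g$ and all large
$d$. Letting $d\to\infty$ and then $g\to\infty$, we obtain
$\limsup\kappa_d^{1/d}/\sqrt d\le\pi/e$. By Stirling's formula, this is the
statement.
\end{proof}

\end{document}
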